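\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\J}{\mathcal J}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\argmin}{argmin}

\title{An Elementary Convergence Analysis of an Overlapping Domain Decomposition Method for Total Variation Minimization, and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper revisits the sequential and parallel overlapping domain decomposition algorithms of Fornasier, Langer, and Sch\"onlieb for total variation minimization. Their main theorem, that all accumulation points are minimizers, is false as stated: it fails in every dimension and for every decomposition into two proper subdomains. From two elementary inequalities we derive two statements to replace it. For the unchanged algorithms we characterize the possible limits, bound their excess energy, and obtain the claimed convergence if the gradient of one limit vanishes nowhere on an interface. If the total variation is smoothed on that interface alone, with parameters that decrease to zero and are not summable, the claimed conclusion holds under the original hypotheses. The proofs use neither duality nor Lagrange multipliers.
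\end{abstract}

\noindent{\bf Key words}: Domain decomposition, subspace correction, total variation, nonsmooth convex optimization, variable smoothing

\medskip
\noindent{\bf AMS subject classifications.} 65K10, 65N55, 90C25, 68U10

\section{Introduction}

An image with sharp edges is often recovered from incomplete or noisy linear measurements $g$ by minimizing
\begin{equation}\label{J}
\J(u):=\|Tu-g\|_2^2+2\alpha|\nabla u|(\Omega),
\end{equation}
where $|\nabla u|(\Omega)$ is the total variation of $u$ on a grid $\Omega$. When the grid is large, one would like to work on one subdomain at a time. Following the nonoverlapping method of \cite{FS}, Fornasier, Langer, and Sch\"onlieb \cite{FLS} proposed a sequential and a parallel algorithm on two overlapping subdomains. Their main result \cite[Theorems 5.7 and 6.2]{FLS} asserts the following for coercive $\J$, for $\|T\|<1$, and for any initial value and any numbers of inner iterations:
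\begin{itemize}
\item[(M)] \emph{Every accumulation point of the iterates minimizes $\J$, and the iterates converge to the minimizer whenever there is only one.}
\end{itemize}
The later work closest to ours falls into four groups:

(i) counterexamples to the optimality of such primal methods, by Lee and Nam \cite{LN} and Langer \cite{La}, and for wavelet decompositions in \cite{FKLS} (we follow the account in \cite{HiLa}; see also the survey \cite{LP});

(ii) a posteriori bounds for the distance to a minimizer, by Hinterm\"uller and Langer \cite{HL13};

(iii) convergent decompositions of the dual problem \cite{HL15,CTWY,HiLa}, and primal methods derived from them \cite{LN,LG};

(iv) the convergent augmented Lagrangian method of Park \cite{Pa}.

\noindent The convergence theorems in (iii) and (iv) concern algorithms different from those of \cite{FLS}.

\subsection{Difficulty of the problem}
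Raising a flat function on part of the domain creates a jump, whose cost is of first order. Raising it everywhere costs no variation. A function may therefore be optimal on each subdomain without being optimal, however wide the overlap. Consequently \emph{the theorem of \cite{FLS} cannot be proved at its stated strength}. Proposition \ref{counter} refutes it, starting from the initial value suggested in \cite{FLS}, and Remark \ref{gap} locates the error. In view of (i), we claim no priority for the fact that the theorem fails.

\subsection{Our approach, results, and technical issues}
One has to change either the conclusion or the algorithm, and we treat both options.

Theorem \ref{original} keeps the algorithms. Their possible limits are exactly the functions that are optimal on both subdomains. The excess energy of a limit is bounded by a sum over the points of the interface region at which its gradient vanishes, and (M) holds if there are none.

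Theorem \ref{corrected} keeps the conclusion (M) and adds no hypothesis on $T$, $g$, $\alpha$, the dimension, the overlap, the initial value, or the numbers of inner iterations. The only change is that, in the $n$th sweep, the corner of $|\cdot|$ is rounded off at scale $\eps_n$ on one layer of grid points. One may take $\eps_n=1/(n+1)$. The limits minimize the original nonsmooth functional.

Both theorems, in their sequential and parallel forms, follow in a few lines from one estimate, which has two ingredients. Testing a local problem with three competitors shows that its input and its output are both almost optimal on the subdomain. The discrete product rule shows that the energy is almost additive under a partition of unity. We do not need the dual characterization of $\partial\J$, the interface multipliers and their boundedness, the limits of the local components, or the relation $\|u^{(n+1)}-u^{(n)}\|_2\to0$, all of which enter the argument of \cite{FLS}. No result from the literature is used. Unlike \cite{CTWY,HiLa}, we treat only the discrete problem and give no rate.

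Several of the underlying ideas are known. The surrogate functionals and their descent property are those of \cite{FS,FLS}. That block descent succeeds when the blocks are coupled smoothly is classical \cite{Ts,TX}. Splitting inequalities like Lemma \ref{split} are a standard hypothesis for nonsmooth Schwarz methods \cite{BK}, and partitions of unity drive the dual analysis in \cite{CTWY}. Smoothing \cite{Ne} has been used with vanishing parameters in \cite{BH}, with coordinate descent in \cite{CN}, and with domain decomposition in \cite{XTW}. Here it is confined to the interface, and we determine exactly how fast it may be removed.

\subsection{Organization of the work}
Sections \ref{notations} and \ref{algorithm} fix the notation and the algorithms. Section \ref{local} proves the basic estimate. Section \ref{convergence} treats the original algorithms and Section \ref{repair} the corrected ones. The examples in Section \ref{examples} show that the constant in Theorem \ref{original} and the condition in Theorem \ref{corrected} are sharp.

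\section{Notations}\label{notations}

Let $\Omega=\prod_{j=1}^d\{1,\dots,N_j\}$ and $\HH=\R^\Omega$, with the Euclidean scalar product and norm $\|\cdot\|_2$. We write $|y|$ for the Euclidean norm of $y\in\R^d$, $\#A$ for the cardinality of $A\subset\Omega$, $1_A$ for its indicator function, and $1=1_\Omega$. For $x\in\Omega$ put $x^{+j}=x+e_j$ if this point lies in $\Omega$, and $x^{+j}=x$ otherwise. The gradient and the total variation are
\[
(\nabla u)^j(x)=u(x^{+j})-u(x),\quad j=1,\dots,d,\qquad |\nabla u|(\Omega)=\sum_{x\in\Omega}|\nabla u(x)|.
\]
For $\eps\ge0$ define the convex Huber function
\[
\rho_\eps(y)=\begin{cases}|y|,&|y|\ge\eps,\\ (|y|^2+\eps^2)/(2\eps),&|y|<\eps.\end{cases}
\]
Thus $\rho_0=|\cdot|$. For $\eps>0$ the gradient $\rho_\eps'(y)=y/\max\{|y|,\eps\}$ is the projection of $y/\eps$ onto the unit ball, so it is $1/\eps$-Lipschitz. Differentiation in $\eps$ gives $0\le\rho_\eps-\rho_{\eps'}\le(\eps-\eps')/2$ for $\eps\ge\eps'\ge0$.

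\section{The Overlapping Domain Decomposition Algorithm}\label{algorithm}

Throughout we make the assumptions of \cite{FLS}: $g\in\HH$, $\alpha>0$, the operator $T:\HH\to\HH$ is linear with $\|T\|<1$, and $\J$ is coercive, i.e., it has bounded sublevel sets. The quadratic form $Q(h):=\|h\|_2^2-\|Th\|_2^2$ then satisfies
\begin{equation}\label{Q}
0\le Q(h)\le\|h\|_2^2,\qquad Q(h+k)\le2Q(h)+2Q(k).
\end{equation}
Let $\Omega=\Omega_1\cup\Omega_2$, let $\Gamma_i$ be the interior boundary of $\Omega_i$, and set
\[
U_i=\Omega_i\setminus\Gamma_i,\qquad W_i=\{h\in\HH: h=0\text{ outside }U_i\}.
\]
As in \cite{FLS}, we are given $\chi_i\in W_i$ with $\chi_1+\chi_2=1$. In particular $U_1\cup U_2=\Omega$.

Fix integers $L,M\ge1$. A sweep of the algorithms of \cite{FLS} starts from $u^{(n)}=\tilde u_1+\tilde u_2$ with $\tilde u_i=\chi_iu^{(n)}$. Beginning with $u_1=\tilde u_1$, it applies $L$ times the update
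\begin{equation}\label{update}
u_1\leftarrow\argmin_{v_1\in W_1}\ \{\J(v_1+\tilde u_2)+Q(v_1-u_1)\},
\end{equation}
and then updates the second component $M$ times in the same way. The sequential algorithm holds the new $u_1$ fixed in the second stage and returns $u_1+u_2$. The parallel algorithm holds $\tilde u_1$ fixed and returns $(u_1+u_2+u^{(n)})/2$.

Only the sum of the two components matters. Define
\begin{equation}\label{S}
S_ia:=\argmin_{w\in a+W_i}\ \{\J(w)+Q(w-a)\},
\end{equation}
where the objective is strongly convex. Since $u_1\in W_1$, the update \eqref{update} replaces $a=u_1+\tilde u_2$ by $S_1a$. The two algorithms are therefore
\begin{equation}\label{alg}
u^{(n+1)}=S_2^MS_1^Lu^{(n)}\qquad\text{and}\qquad u^{(n+1)}=\tfrac12\bigl(S_1^Lu^{(n)}+S_2^Mu^{(n)}\bigr).
\end{equation}
(In \cite{FLS} the initial components need not vanish on $\Gamma_i$. In that case \eqref{alg} holds from $n=1$ on, and we shift the index.)

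We now introduce a family of algorithms containing \eqref{alg}. A \emph{cutoff} is a function $\theta:\Omega\to[0,1]$ with $\theta\in W_1$ and $1-\theta\in W_2$. Its \emph{interface} is
\[
\Sigma=\{x\in\Omega:\nabla\theta(x)\ne0\}.
\]
The function $1_{U_1}$ is always a cutoff. If $U_1=\{x_1\le m\}$ with $m<N_1$, its interface is the single layer $\{x_1=m\}$. Fix a cutoff and put
\[
\J_\eps(u):=\|Tu-g\|_2^2+2\alpha\sum_{x\notin\Sigma}|\nabla u(x)|+2\alpha\sum_{x\in\Sigma}\rho_\eps(\nabla u(x)).
\]
Then $\J_0=\J$ and, with $\beta:=\alpha\,\#\Sigma$,
\begin{equation}\label{mono}
0\le\J_\eps-\J_{\eps'}\le\beta(\eps-\eps')\qquad\text{for }\eps\ge\eps'\ge0.
\end{equation}
Let $\eps_0\ge\eps_1\ge\dots$ tend to $0$. The \emph{algorithms with parameters $(\eps_n)$} are \eqref{alg}, with $\J$ replaced by $\J_{\eps_n}$ in \eqref{S} during sweep $n$, the sweep that starts at $u^{(n)}$. The original algorithms are the case $\eps_n\equiv0$, whatever the cutoff.

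\section{Local Minimization and Splitting of the Energy}\label{local}

Let $(u^{(n)})$ be produced by either algorithm with parameters $(\eps_n)$, and put $E_n:=\J_{\eps_n}(u^{(n)})$.

\subsection{Approximate optimality on the subdomains}

\begin{lemma}\label{descent}
The sequence $(E_n)$ is nonincreasing and $(u^{(n)})$ is bounded. There are $\delta_n\ge0$ with $\sum_n\delta_n<\infty$ such that, for $n\ge1$,
\begin{equation}\label{almost}
E_n\le\J_{\eps_n}(u^{(n)}+h)+2\|h\|_2^2+\delta_n\qquad\text{for all }h\in W_1\cup W_2.
\end{equation}
\end{lemma}

\begin{proof}
Consider one local step in $W_i$ for $F=\J_\eps$, with input $a$, output $w$, and gain $\Delta=F(a)-F(w)$. Let $h\in W_i$. Comparing $w$ with the competitors $a$, $a+h$, and $w+h$, and using \eqref{Q}, we get in turn
\begin{align}
0&\le Q(w-a)\le\Delta,\notag\\
F(a)&=F(w)+\Delta\le F(a+h)+\|h\|_2^2+\Delta,\label{in}\\
F(w)&\le F(w+h)+2Q(h)+Q(w-a)\le F(w+h)+2\|h\|_2^2+\Delta.\label{out}
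\end{align}
In the sequential case the gains of sweep $n$ add up to $E_n-\J_{\eps_n}(u^{(n+1)})$. In the parallel case they add up to at most twice this number, by convexity. Since $E_{n+1}\le\J_{\eps_n}(u^{(n+1)})$, each gain of sweep $n$ satisfies
\[
0\le\Delta\le2(E_n-E_{n+1}).
\]
Thus $(E_n)$ is nonincreasing, and $\J(u^{(n)})\le E_n\le E_0$ bounds the iterates.

In the parallel case $u^{(n)}$ is the input of a step in $W_1$ and of a step in $W_2$, so \eqref{in} applies to both spaces. In the sequential case it is the input of a step in $W_1$, and the output of a step in $W_2$ belonging to sweep $n-1$. For the latter we use \eqref{out} and pass from $\eps_{n-1}$ to $\eps_n$ by \eqref{mono}. In all cases \eqref{almost} holds with
\[
\delta_n=2(E_{n-1}-E_{n+1})+\beta(\eps_{n-1}-\eps_n).
\]
The sum of these numbers telescopes, and it is finite because $E_n\ge0$.
\end{proof}

\subsection{Approximate additivity}

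For $u,h\in\HH$ define
\[
D_\eps(u,h):=\J_\eps(u+\theta h)+\J_\eps(u+(1-\theta)h)-\J_\eps(u)-\J_\eps(u+h),
\]
and let $b_h(x)\in\R^d$ have the components $h(x^{+j})(\nabla\theta)^j(x)$. Then $b_h=0$ outside $\Sigma$, and the product rule reads
\begin{equation}\label{product}
\nabla(\theta h)=\theta\nabla h+b_h,\qquad\nabla((1-\theta)h)=(1-\theta)\nabla h-b_h.
\end{equation}

\begin{lemma}\label{split}
Let $u,h\in\HH$. Then
\begin{itemize}
\item[(i)] $D_\eps(u,h)\le(2+4d\beta/\eps)\|h\|_2^2$ for $\eps>0$;
\item[(ii)] $D_0(u,th)\le4\alpha t\sum_{x:\,\nabla u(x)=0}|b_h(x)|+o(t)$ as $t\downarrow0$.
\end{itemize}
\end{lemma}

\begin{proof}
The discrepancy term contributes $-2\langle T(\theta h),T((1-\theta)h)\rangle\le2\|h\|_2^2$ to $D_\eps(u,h)$. Fix $x\in\Omega$, let $\rho$ be the function applied to the gradient at $x$ in $\J_\eps$, and evaluate at $x$
\[
y_1=\nabla u+\theta\nabla h,\qquad y_2=\nabla u+(1-\theta)\nabla h,\qquad b=b_h.
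\]
Convexity gives $\rho(y_1)+\rho(y_2)\le\rho(\nabla u)+\rho(\nabla u+\nabla h)$. By \eqref{product}, the point $x$ therefore contributes at most $2\alpha r$, where
\[
r=\rho(y_1+b)-\rho(y_1)+\rho(y_2-b)-\rho(y_2).
\]
Outside $\Sigma$ we have $r=0$. If $\rho$ is differentiable at $y_1+b$ and $y_2-b$, convexity also gives
\begin{equation}\label{r}
r\le|\rho'(y_1+b)-\rho'(y_2-b)|\,|b|.
\end{equation}

(i) We have $|b|\le\sqrt d\,\|h\|_2$ and $|y_1-y_2+2b|=|\nabla((2\theta-1)h)(x)|\le2\sqrt d\,\|h\|_2$. Hence \eqref{r} yields $r\le2d\|h\|_2^2/\eps$ on $\Sigma$. Summing over $\Sigma$ proves (i).

(ii) Replace $h$ by $th$. If $\nabla u(x)\ne0$, then $\rho=|\cdot|$ is continuously differentiable near $\nabla u(x)$, and \eqref{r} gives $r=o(t)$. At the other points the triangle inequality gives $r\le2t|b_h(x)|$.
\end{proof}

We combine the two estimates as follows. Let $v\in\HH$, $h=v-u^{(n)}$, and $0<t\le1$. Add the inequalities \eqref{almost} for $t\theta h\in W_1$ and $t(1-\theta)h\in W_2$. Since $\theta^2+(1-\theta)^2\le1$, we obtain
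\[
E_n\le\J_{\eps_n}(u^{(n)}+th)+D_{\eps_n}(u^{(n)},th)+2t^2\|h\|_2^2+2\delta_n.
\]
By convexity the first term on the right is at most $(1-t)E_n+t\J_{\eps_n}(v)$. This gives the basic estimate
\begin{equation}\label{basic}
E_n\le\J_{\eps_n}(v)+2t\|h\|_2^2+\frac{D_{\eps_n}(u^{(n)},th)+2\delta_n}{t},\qquad h=v-u^{(n)},
\end{equation}
in which Lemma \ref{split} controls the term $D_{\eps_n}$.

\section{Convergence of the Sequential and Parallel Subspace Minimization}\label{convergence}

In this section $\eps_n\equiv0$, so the algorithms are exactly those of \cite{FLS}.

\subsection{Failure of unconditional convergence}

\begin{proposition}[Counterexample]\label{counter}
Let $d$, $\alpha$, $L$, $M$ be arbitrary, and suppose that $U_1\ne\Omega$ and $U_2\ne\Omega$. Choose $0<\tau<1$ with $\tau^2\sqrt d\,\#\Omega\le\alpha$, and set $T=\tau I$ and $g=\tau1$. Then $\J$ is coercive and its unique minimizer is $1$. Both algorithms, started from zero, give $u^{(n)}=0$ for all $n$.
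\end{proposition}

\begin{proof}
The first claim is clear from $\J(u)=\tau^2\|u-1\|_2^2+2\alpha|\nabla u|(\Omega)$. Any $h\in W_i$ vanishes at some point of $\Omega$. Joining this point to $x$ by a simple grid path, we find
\[
|h(x)|\le\sum_{y\in\Omega}\sum_{j=1}^d|(\nabla h)^j(y)|\le\sqrt d\,|\nabla h|(\Omega).
\]
Consequently
\[
\J(h)-\J(0)\ge2\alpha|\nabla h|(\Omega)-2\tau^2\sum_{x\in\Omega}h(x)\ge2\bigl(\alpha-\tau^2\sqrt d\,\#\Omega\bigr)|\nabla h|(\Omega)\ge0.
\]
Since $Q\ge0$, it follows that $S_10=S_20=0$.
\end{proof}

The same proof applies to the anisotropic total variation.

\begin{remark}\label{gap}
The proof of \cite[Theorem 5.7]{FLS} constructs fields $\bar M_i$ on $\Omega_i$ with $\operatorname{div}\bar M_i=-2T^*(Tu-g)$ on $U_i$, where $\operatorname{div}=-\nabla^*$. Its last step patches them into one field on $\Omega$. However, the divergence at the seam involves values of both fields, and these need not agree where $\nabla u=0$. In the example above, on $\{1,\dots,N\}$ split into a left and a right interval, the equations force $\bar M_1(k)=2\tau^2k$ and $\bar M_2(k)=2\tau^2(k-N)$ on $U_1\cap U_2$. The mismatch is $2\tau^2N$ for every size of the overlap.
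\end{remark}

\subsection{Characterization of the limits}

\begin{theorem}[Limits of the original algorithms]\label{original}
Let $u$ be an accumulation point of the iterates of either algorithm \eqref{alg}.
\begin{itemize}
\item[(i)] The function $u$ minimizes $\J$ on $u+W_1$ and on $u+W_2$. Conversely, every function with this property is a fixed point of both algorithms.
\item[(ii)] For every cutoff and every $v\in\HH$,
\begin{equation}\label{excess}
\J(u)\le\J(v)+4\alpha\sum_{x\in\Sigma:\ \nabla u(x)=0}|b_{v-u}(x)|.
\end{equation}
\item[(iii)] If $\nabla u$ vanishes nowhere on the interface of some cutoff, then {\rm(M)} holds.
\end{itemize}
\end{theorem}

\begin{proof}
We take limits along a subsequence converging to $u$, and recall that $\delta_n\to0$.

(i) For $h\in W_i$ and $0<t\le1$, inequality \eqref{almost} and convexity give
\[
0\le\J(u+th)-\J(u)+2t^2\|h\|_2^2\le t\bigl(\J(u+h)-\J(u)\bigr)+2t^2\|h\|_2^2.
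\]
Divide by $t$ and let $t\downarrow0$. The converse follows from \eqref{S} and $Q\ge0$.

(ii) With $h=v-u$, the limit of \eqref{basic} for fixed $t$ is
\[
\J(u)\le\J(v)+2t\|h\|_2^2+D_0(u,th)/t.
\]
Let $t\downarrow0$ and apply Lemma \ref{split}(ii).

(iii) By (ii), $u$ is a minimizer. Hence the monotone sequence $\J(u^{(n)})$ tends to $\min\J$, and all accumulation points are minimizers. If the minimizer is unique, the bounded sequence $(u^{(n)})$ has only one accumulation point and so converges.
\end{proof}

Estimate \eqref{excess} also shows what is gained by widening the overlap, and it identifies the only obstruction in one dimension.

\begin{corollary}
Let $U_1=\{x_1\le m+G\}$ and $U_2=\{x_1>m\}$, where $1\le m\le m+G<N_1$, and let $u$ be an accumulation point.
\begin{itemize}
\item[(i)] If $\|Th\|_2\ge\sigma\|h\|_2$ for all $h$, with $\sigma>0$, then the minimizer $u^*$ satisfies
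\[
\|u-u^*\|_2\le\frac{4\alpha}{\sigma^2}\sqrt{\frac{N_2\cdots N_d}{G+1}}.
\]
\item[(ii)] If $d=1$, then $u$ is a minimizer if and only if $\langle Tu-g,T1\rangle=0$.
\end{itemize}
\end{corollary}

\begin{proof}
(i) The function $\J-\|T(\cdot-u^*)\|_2^2$ is convex and has the same directional derivatives at $u^*$ as $\J$, so it is minimal there. Let $\theta$ decrease linearly from $1$ at $x_1=m$ to $0$ at $x_1=m+G+1$. Then \eqref{excess} gives
\[
\sigma^2\|u-u^*\|_2^2\le\J(u)-\J(u^*)\le\frac{4\alpha}{G+1}\sum_{m<x_1\le m+G+1}|u(x)-u^*(x)|.
\]
The sum has $(G+1)N_2\cdots N_d$ terms, and the Cauchy--Schwarz inequality proves the claim.

(ii) Necessity follows by differentiating $c\mapsto\J(u+c1)$. For sufficiency take $\theta=1_{\{1,\dots,m\}}$. Given $h\in\HH$, put $k=h-h(m+1)1$, so that $b_k=0$. Since $\nabla k=\nabla h$ and $\langle Tu-g,Tk\rangle=\langle Tu-g,Th\rangle$, estimate \eqref{excess} gives
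\[
\J(u)\le\J(u+tk)=\J(u+th)+O(t^2).
\]
As in Theorem \ref{original}(i), convexity now yields $\J(u)\le\J(u+h)$.
\end{proof}

\section{A Corrected Algorithm and Its Convergence}\label{repair}

With positive parameters the conclusion (M) holds for all data.

\begin{theorem}[Convergence to minimizers]\label{corrected}
Let $\J$ be coercive and $\|T\|<1$. Fix any cutoff, any $L,M\ge1$, any initial value, and a nonincreasing sequence $\eps_n\to0$ with $\sum_n\eps_n=\infty$. Then, for both the sequential and the parallel algorithm with parameters $(\eps_n)$, we have $\J(u^{(n)})\to\min\J$, and {\rm(M)} holds.
\end{theorem}

\begin{proof}
All $\eps_n$ are positive. Let $v$ minimize $\J$, and let $R=\sup_n\|v-u^{(n)}\|_2<\infty$. Fix $0<s\le1/\eps_0$ and take $t=s\eps_n$ in \eqref{basic}. By \eqref{mono} and Lemma \ref{split}(i),
\[
E_n\le\min\J+\beta\eps_n+4(\eps_n+d\beta)R^2s+\frac2s\,\frac{\delta_n}{\eps_n}.
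\]
Since $\sum\delta_n<\infty$ and $\sum\eps_n=\infty$, we have $\liminf\delta_n/\eps_n=0$. As $(E_n)$ is monotone,
\[
\lim_{n\to\infty}E_n\le\min\J+4d\beta R^2s.
\]
Let $s\downarrow0$. From $\J(u^{(n)})\le E_n$ we conclude that $\J(u^{(n)})\to\min\J$, and (M) follows as in Theorem \ref{original}(iii).
\end{proof}

\begin{remark}
The correction acts only when the gradient is small somewhere on the interface. Suppose that the output $w=S_ia$ of an original step satisfies $|\nabla w|\ge\eps_n$ on $\Sigma$. Then $\J_{\eps_n}\ge\J$ with equality at $w$, so the corrected step with input $a$ returns the same $w$.
\end{remark}

\section{Examples}\label{examples}

In both examples $\Omega=\{1,\dots,N\}$ with $N\ge3$, and $T=\tau I$ with $0<\tau<1$.

\subsection{The constant in the energy estimate}

Let $U_1=\Omega\setminus\{N\}$, $U_2=\Omega\setminus\{1\}$, and $g=(\alpha/\tau)1_{\{1,N\}}$. Then
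\[
\J(h)-\J(0)=\tau^2\|h\|_2^2-2\alpha\bigl(h(1)+h(N)\bigr)+2\alpha|\nabla h|(\Omega).
\]
This is nonnegative if $h$ vanishes at an endpoint, so $u=0$ is a fixed point of the original algorithms. For $v=1$ and any monotone cutoff the sum in \eqref{excess} equals $1$, whereas $\J(0)-\J(1)=4\alpha-\tau^2N$. Letting $\tau\downarrow0$ shows that the constant $4$ cannot be lowered.

\subsection{Summable parameters}

\begin{proposition}
Let $U_1=\{1,\dots,m\}$ with $m<N$, let $U_2\ne\Omega$, and take $\theta=1_{U_1}$. If $\sum_n\eps_n<\infty$, there are $\tau$ and $g$ for which {\rm(M)} fails for both algorithms with parameters $(\eps_n)$, started from zero.
\end{proposition}

\begin{proof}
Choose $\gamma>(L+M)\sum_n\eps_n$, then $\tau$ with $\tau^2\gamma N<\alpha$, and set $g=\tau\gamma1$. The unique minimizer of $\J$ is $\gamma1$. We claim that, for $c\ge0$, a local step with parameter $\eps$ and input $a\le c$ has output $w\le c+\eps$. By induction this gives $u^{(n)}\le(L+M)\sum_k\eps_k<\gamma$ for all $n$, which proves the proposition.

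Here $\Sigma=\{m\}$. If $|\nabla w(m)|\ge\eps$, put $\lambda=c$. Otherwise choose $\lambda\in\{c,c+\eps\}$ so that both or neither of $w(m)$, $w(m+1)$ exceed $\lambda$. This is possible because these two values differ by less than $\eps$.

Suppose that $P=\{w>\lambda\}$ is nonempty. If the step is in $W_i$, then $w=a\le c$ outside $U_i$. Hence $P\subset U_i\ne\Omega$, and $w-t1_P$ is a competitor. We compute the right derivative of the local objective at $t=0$. Each pair of neighbours with exactly one point in $P$ contributes $-2\alpha$; for the pair $(m,m+1)$ this uses the choice of $\lambda$. There is at least one such pair, and the other pairs contribute nothing. Since $w>\max\{a,0\}$ on $P$, the quadratic terms contribute
\[
-2\sum_{x\in P}\bigl[\tau^2(w(x)-\gamma)+(1-\tau^2)(w(x)-a(x))\bigr]\le2\tau^2\gamma N<2\alpha.
\]
The derivative is negative, which contradicts the minimality of $w$. Thus $w\le\lambda\le c+\eps$.
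\end{proof}

Together with Theorem \ref{corrected}, this shows that a nonincreasing null sequence $(\eps_n)$ guarantees (M) for all data and decompositions if and only if $\sum_n\eps_n=\infty$.

\end{document}
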